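\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\okf}{\mathbb{K}_{\mathrm{orb}}}
\newcommand{\CH}{\mathrm{CH}_{\mathrm{orb}}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Rigidity of the full orbifold $K$-theory of toric orbifolds]{Rigidity of the full orbifold $K$-theory\\ of symplectic toric orbifolds}
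\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\X$ be a compact symplectic toric orbifold whose facet labels are all at least two. We prove that the {\bf integral full orbifold $K$-theory} of $\X$, regarded only as an abstract ring, determines the stacky fan of $\X$, and hence determines $\X$ as a toric stack. The main tool is a computation of the linear parts of derivations of the Chen-Ruan algebra. It lets us straighten an arbitrary ring isomorphism into one that permutes the twisted sectors. This recovers the fan up to signs, and an argument from Kummer theory removes the signs. Examples built from Hirzebruch surfaces show that neither ordinary orbifold $K$-theory nor the orbifold Chow ring is a complete invariant, and that the theorem fails if two labels are allowed to equal one.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

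In this paper we show that the multiplication in {\bf integral full orbifold $K$-theory} is a complete invariant for a large class of compact toric orbifolds: those in which every toric divisor has a nontrivial generic stabilizer. There is no restriction on the dimension, on the combinatorics of the moment polytope, or on the singularities of the underlying variety.

Kawasaki \cite{Kaw73} found that the integral cohomology groups of a weighted projective space do not depend on the weights, although the product does. Goldin, Harada and Holm \cite{GHH} proved that the integral full orbifold $K$-theory of a toric orbifold has no additive torsion. By analogy with Kawasaki's theorem, they predicted that the content of this invariant lies in its structure constants, and they left that question open. For the orbifolds above we confirm the prediction in the strongest possible form.

The question is an orbifold version of the {\bf cohomological rigidity problem} of Masuda and Suh \cite{MS08}, which asks whether toric manifolds with isomorphic integral cohomology rings are diffeomorphic. The answer is positive for Bott manifolds \cite{CHJ25} but negative in general \cite{FGIL26}. Theorems that recover the fan itself have used extra structure. Masuda \cite{Mas08} uses equivariant cohomology as an algebra over $H^*(BT)$, and \cite{Fano26} uses the grading and the total Chern class, in the Fano case. For the underlying spaces of weighted projective spaces, see \cite{BFNR13}. Here we assume no torus action on the ring, no grading and no characteristic classes, and isomorphisms need not respect the decomposition into sectors.

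Let $N$ be a lattice of rank $n\geq1$. By Lerman and Tolman \cite{LT97}, a compact symplectic toric orbifold $\X$ is described by a simple polytope, with rational normal fan $\Sigma$ in $N\otimes\mathbb{R}$, together with a positive integer {\bf label} $m_i$ on each of its $r$ facets. Let $b_i\in N$ be $m_i$ times the primitive generator of the $i$-th ray. The triple $(N,\Sigma,\{b_i\})$ is the {\bf stacky fan} of $\X$ \cite{BCS05}. An isomorphism of stacky fans is a lattice isomorphism that matches the cones and the vectors $b_i$. Put
\[
H:=\Big\{t\in (S^1)^r:\ \prod_i t_i^{\langle\theta,b_i\rangle}=1\ \text{ for all }\theta\in N^*\Big\}.
\]
Then $\X=[Z/H]$, where $Z\subseteq\C^r$ is a regular level set of the moment map of $H$. We do not require $H$ to be connected. The full orbifold $K$-theory of Jarvis, Kaufmann and Kimura \cite{JKK07} has the integral form
\[
\okf(\X)=\bigoplus_{t\in H}K_H(Z^t)
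\]
of \cite{BU09,GHHK}, whose product is recalled in Section~\ref{sec:presentation}. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $\X$ and $\X'$ be compact symplectic toric orbifolds, all of whose labels are at least $2$. Then $\okf(\X)$ and $\okf(\X')$ are isomorphic as rings if and only if the stacky fans of $\X$ and $\X'$ are isomorphic.
\end{theorem}

Most of the proof also applies to the {\bf integral orbifold Chow ring} $\CH(\X)$, whose rationalization is the Chen-Ruan cohomology of $\X$. There it gives a slightly weaker conclusion.

\begin{theorem}\label{thm:chow}
Let $\X$ and $\X'$ be as in Theorem~\ref{thm:main}, and suppose that $\CH(\X)\cong\CH(\X')$ as ungraded rings. Then, after renumbering the rays, the two fans have the same simplicial complex and the same labels, and there is a linear isomorphism $F:N_\Q\to N'_\Q$ with $F(b_i)=\pm b_i'$ for all $i$. The sign is positive whenever $m_i$ is even. If all labels are even, the stacky fans are isomorphic.
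\end{theorem}

Negative signs do occur in Theorem~\ref{thm:chow}. They are excluded in $K$-theory for an arithmetic reason: a change of sign would put a primitive $p^2$-th root of unity in a number field that contains none.

In Section~\ref{sec:presentation} we give a presentation of $\okf(\X)$, combining the descriptions in \cite{BCS05,BH06,GHHK}. Section~\ref{sec:derivations} contains the main technical work. Its strategy of conjugating one diagonalizable group of automorphisms until it commutes with another is borrowed from the isomorphism problem for monoid rings \cite{Gub98}; see also \cite{BG96} for Stanley-Reisner rings. Our rings have finite rank and need not carry a large torus of automorphisms, so we use finite groups and the integral structure instead. Both theorems are proved in Section~\ref{sec:main}. In Section~\ref{sec:examples} we exhibit diffeomorphic orbifolds with isomorphic orbifold Chow rings which are distinguished by $\okf$. We also show there that Theorem~\ref{thm:main} is false if two labels may equal $1$. We do not settle the case of exactly one such label.

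\section{A presentation of the ring and its local factor}\label{sec:presentation}

We identify each cone of $\Sigma$ with the set of indices of its rays. Since $\Sigma$ is complete and simplicial, for a maximal cone $\sigma$ and $i\in\sigma$ there is exactly one other maximal cone containing $\sigma\setminus\{i\}$. We say it is obtained by {\bf crossing the wall opposite $i$}. Define
\[
\cN:=\Big\{v\in\Q_{\geq0}^r:\ \supp v\in\Sigma,\ \sum_i v_ib_i\in N\Big\},\qquad
\cB:=\{v\in\cN:\ v_i<1\text{ for all }i\}.
\]
The map $v\mapsto\sum v_ib_i$ is a bijection $\cN\to N$. If $u,v\in\cN$ and $u-v$ has nonnegative coordinates, then $u-v\in\cN$. The standard basis vectors $e_i$ and the vectors $\rho_i:=e_i/m_i$ belong to $\cN$.

Let $S$ be the {\bf deformed group ring} of \cite{BCS05}. It has the $\Z$-basis $\{y^v\}_{v\in\cN}$, and $y^uy^v$ equals $y^{u+v}$ if $\supp u\cup\supp v\in\Sigma$ and is zero otherwise. We write
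\[
y_i:=y^{\rho_i},\qquad x_i:=y^{e_i}=y_i^{m_i},\qquad u_i:=1-x_i,\qquad x_I:=\prod_{i\in I}x_i .
\]
For a cone $\tau$, let $J_\tau$ be the ideal generated by the $x_I$ with $I\cap\tau=\emptyset$ and $I\cup\tau\notin\Sigma$. Separating integer and fractional parts gives
\begin{equation}\label{eq:sectors}
S=\bigoplus_{v\in\cB}y^v\cdot\Z[x_1,\dots,x_r]/J_{\supp v}.
\end{equation}

\begin{proposition}\label{prop:presentation}
For arbitrary labels, $\okf(\X)$ is isomorphic to
\[
R:=S[u_1^{-1},\dots,u_r^{-1}]\Big/\Big(\prod_iu_i^{\langle\theta,b_i\rangle}-1:\ \theta\in N^*\Big).
\]
\end{proposition}

\begin{proof}
Identify $u_i$ with the inverse of the $i$-th coordinate character of $H$. Then $x_i$ is the Euler class of the $i$-th coordinate line, and the representation ring $R(H)$ is $\Z[u_1^{\pm1},\dots,u_r^{\pm1}]$ modulo the displayed relations. The level set $Z$ is an equivariant deformation retract of the set $U$ of points $z\in\C^r$ with $\{i:z_i=0\}\in\Sigma$. The elements of $H$ with a fixed point in $U$ are the $t=\exp(2\pi\sqrt{-1}\,v)$ with $v\in\cB$.

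Fix such a $t$ and let $\tau=\supp v$. We claim that $K_H(U^t)=R(H)/J_\tau$. The argument is a combinatorial form of the Morse theory in \cite{GHH}. Order the maximal cones $\sigma_1,\sigma_2,\dots$ containing $\tau$ by the values of a generic linear function at the corresponding vertices. This is a shelling: there are sets $\mu_j\subseteq\sigma_j\setminus\tau$ such that a cone between $\tau$ and $\sigma_j$ lies in no earlier $\sigma_l$ exactly when it contains $\mu_j$.

Let $U_j\subseteq U^t$ be the open set of points whose vanishing coordinates are indexed by a subset of one of $\sigma_1,\dots,\sigma_j$. Let $J_j\subseteq R(H)$ be generated by the $x_I$ for which $I\cap\tau=\emptyset$ and $I$ lies in none of $\sigma_1,\dots,\sigma_j$. These Euler classes vanish on $U_j$. The complement of $U_{j-1}$ in $U_j$ is cut out by the coordinates in $\mu_j$, and it retracts onto an orbit $H/H_j$, where $R(H_j)=R(H)/(x_i:i\notin\sigma_j)$. By induction, the Thom isomorphism gives $K^1_H(U_j)=0$ and an exact sequence
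\[
0\to R(H_j)\xrightarrow{\ x_{\mu_j}\ }K_H(U_j)\to K_H(U_{j-1})\to0 .
\]
The module $J_{j-1}/J_j$ is generated by $x_{\mu_j}$ and is killed by $x_i$ for $i\notin\sigma_j$. It therefore maps isomorphically onto the first term. The five lemma gives $K_H(U_j)=R(H)/J_j$ for all $j$, which proves the claim.

By \eqref{eq:sectors}, sending $y^v$ to the unit $1_v$ of its sector is thus an isomorphism of $R(H)$-modules $R\to\okf(\X)$. The product of \cite[Section 2]{GHHK} is $R(H)$-bilinear. If $s,t$ correspond to $v,w\in\cB$, then $1_v\cdot1_w$ is by definition the pushforward to $Z^{st}$ of the Euler class of the obstruction bundle on $Z^s\cap Z^t$. This intersection is empty unless $\supp v\cup\supp w\in\Sigma$. In that case it is cut out of $Z^{st}$ by the coordinates with $v_i+w_i=1$, and the obstruction bundle is the sum of the coordinate lines with $v_i+w_i>1$. Hence
\[
1_v\cdot1_w=\prod_ix_i^{\lfloor v_i+w_i\rfloor}\cdot1_{\{v+w\}},
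\]
where braces denote fractional parts. This is the product in $R$.
\end{proof}

Put $\ell_\theta:=\sum_i\langle\theta,b_i\rangle x_i$. Then $\CH(\X)=S/(\ell_\theta:\theta\in N^*)$ by \cite{BCS05,JT10}. We call $A:=\CH(\X)\otimes\Q$ the {\bf Chen-Ruan algebra}. It is a finite-dimensional local algebra, graded by the {\bf age} $\sum_iv_i$ of $y^v$, and we denote its maximal ideal by $\mathfrak m$. Since the $\ell_\theta$ are linear in the $x_i$, it has a finer grading by
\[
\Lambda:=\Q^r\Big/\Big\{k\in\Z^r:\ \sum_ik_i=0\Big\},
\]
in which $y^v$ has degree $v$. The word ``homogeneous'' will refer to this grading.

\begin{lemma}\label{lemma:A}
The algebra $A$ has the following properties.
\begin{enumerate}
\item Let $\lambda\in\Q^r$. If $\sum_i\lfloor\lambda_i\rfloor<0$, then $A_\lambda=0$. If all $\lambda_i<1$, then $A_\lambda=\Q y^\lambda\neq0$ when $\lambda\in\cN$, and $A_\lambda=0$ otherwise.
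\item The linear relations among the $x_i$ are exactly the $\ell_\theta$ with $\theta\in N^*_\Q$. In particular, each $x_i$ is nonzero and is a linear combination of the others.
\item If $\sigma$ is a maximal cone, $j\in\sigma$, and $v\in\cB$ has support $\sigma\setminus\{j\}$, then $x_jy^v\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:sectors}, $A=\bigoplus_{v\in\cB}y^vQ_v$ with $Q_v=\Q[x]/(J_{\supp v}+(\ell_\theta))$. The space $A_\lambda$ is zero unless $v=\{\lambda\}$ lies in $\cB$, and then it is $y^v$ times the part of $Q_v$ of degree $\sum\lfloor\lambda_i\rfloor$. This gives (1). For (2), note that $J_\emptyset$ contains no linear forms, that the $b_l$ with $l\neq i$ span $N_\Q$, and that $b_i\neq0$. For (3), let $\sigma'$ be obtained by crossing the wall opposite $j$. If $x_j=0$ in $Q_v$, then some $\theta$ vanishes on every $b_l$ with $l\in\sigma'$ but not on $b_j$. This is impossible, since those $b_l$ span $N_\Q$.
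\end{proof}

\emph{From now on all labels are at least $2$, unless we say otherwise.} Let $\cH$ be the set of nonzero elements of $\cN$ that are not sums of two nonzero elements of $\cN$. The $y^v$ with $v\in\cH$ generate $S$, and distinct elements of $\cH$ are not proportional. Put
\[
\cP:=\{v\in\cN:\ v_i<1/m_i\text{ for all }i\}.
\]
If $v_i\geq1/m_i$, then $v-\rho_i\in\cN$. So $\cH$ consists of the $\rho_i$ and of some elements of $\cP$. In particular,
\begin{equation}\label{eq:half}
v_j\leq\tfrac12\ \text{ for }v\in\cH,\quad\text{with equality only if $v=\rho_j$ and $m_j=2$.}
\end{equation}
Fix a common denominator $d$ for the elements of $\cN$. For $v\in\cP$ and $k\geq0$, let $v^{(k)}\in\cP$ be obtained from $kv$ by reducing the $i$-th coordinate modulo $1/m_i$ for each $i$. Then $v^{(0)}=v^{(d)}=0$, and there are sets $C_k\subseteq\supp v$ with
\begin{equation}\label{eq:carry}
v^{(k)}+v=v^{(k+1)}+\sum_{l\in C_k}\rho_l\ \in\ \cB .
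\end{equation}

Since $x_i=y_i^{m_i}\in\mathfrak m^2$, the classes of the $y^v$ with $v\in\cH$ form a basis of $V:=\mathfrak m/\mathfrak m^2$. Let $L\subset V$ be the lattice they span. Objects attached to $\X'$ carry a prime. We call an isomorphism of $\Q$-algebras $A\to A'$ {\bf integral} if the induced map $V\to V'$ carries $L$ onto $L'$.

\begin{lemma}\label{lemma:local}
Each of the rings $R$ and $\CH(\X)$ has exactly one homomorphism to $\Z$, and its kernel $\mathfrak a$ satisfies $\mathfrak a/\mathfrak a^2=L$. Any ring isomorphism $R\to R'$ or $\CH(\X)\to\CH(\X')$ induces an integral isomorphism $A\to A'$ with the same effect on $L$.
\end{lemma}

\begin{proof}
A homomorphism $R\to\Z$ sends the unit $1-y_i^{m_i}$ to $\pm1$. As $2$ is not a perfect power, it kills $y_i$. It then kills every $y^v$ with $v\neq0$, because a power of $y^v$ is a monomial in the $y_i$. For $\CH(\X)$, uniqueness holds because $A$ is local. In both rings the defining relations lie in the ideal generated by the $x_i=y_i^{m_i}$, so $\mathfrak a/\mathfrak a^2=L$.

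This proves the lemma for $\CH(\X)$. For $R$, we identify $A$ with the $\mathfrak a$-adic completion of $R\otimes\Q$. If $\widehat S$ denotes the corresponding completion of $S\otimes\Q$, that ring is
\[
\widehat S\Big/\Big(\sum_i\langle\theta,b_i\rangle\log(1-x_i):\ \theta\in N^*\Big).
\]
As in the stringy Chern character of \cite{JKK07}, put $f(x)=-x^{-1}\log(1-x)$ and consider the substitution $y^v\mapsto y^v\prod_if(x_i)^{v_i}$. It is an automorphism of $\widehat S$ that is the identity on $V$ and sends $x_i$ to $-\log(1-x_i)$. It therefore identifies $A=\widehat S/(\ell_\theta)$ with the completion.
\end{proof}

\section{Derivations and isomorphisms of Chen-Ruan algebras}\label{sec:derivations}

The following lemma is the technical heart of the paper. It says that a derivation of $A$ can almost never move one generator to another.

\begin{lemma}\label{lemma:der}
Let $v\neq w$ be elements of $\cH$, and let $\delta$ be a homogeneous derivation of $A$ with $\delta y^v=y^w$. Then $v=\rho_i$ and $w=\rho_j$, where $m_j=2$ and $\{i,j\}\notin\Sigma$. Moreover, there is a rational number $c<0$ with
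\[
x_j+cx_i=0,\qquad\delta y_j=c\,y_i^{m_i-1},
\]
and $\delta y^u=0$ for all $u\in\cH\setminus\{\rho_i,\rho_j\}$.
\end{lemma}

\begin{proof}
The degree of $\delta$ is $\gamma:=w-v$. We use \eqref{eq:half} and Lemma~\ref{lemma:A}(1) throughout.

We first rule out the case $\supp v\subseteq\supp w$. Since $w$ is indecomposable, $\gamma$ has a negative coordinate, so in this case $0<w_i<v_i$ for some $i$. Hence $w\in\cP$, and all coordinates of $\gamma$ are less than $\frac12$. For $l\neq i$, the vector $\rho_l+\gamma$ has all coordinates less than $1$ and has negative $i$-th coordinate. Thus $\delta y_l=0$, and so $\delta x_i=0$ by Lemma~\ref{lemma:A}(2). If $\delta y_i$ were nonzero, it would be a multiple of $y^{\rho_i+\gamma}$. Then $\delta x_i$ would be a nonzero multiple of $y^{e_i+\gamma}$, which is nonzero because $e_i+\gamma\in\cB$. So $\delta$ kills every $y_l$, and in particular $v\in\cP$.

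Now write $\delta y^{v^{(k)}}=c_k\,y^{v^{(k)}+\gamma}$, with $c_k=0$ if $v^{(k)}+\gamma\notin\cN$. All exponents that occur are supported in the cone $\supp w$. Applying $\delta$ to the monomial identity given by \eqref{eq:carry}, we get
\[
(c_k+1)\,y^{v^{(k)}+w}=c_{k+1}\,y^{v^{(k)}+w}.
\]
Since $v^{(k)}+w\in\cB$, we have $c_{k+1}=c_k+1$ for all $k$. This contradicts $c_0=c_d$.

So there is an $i$ with $v_i>0=w_i$. For $l\neq i$, the vector $\rho_l+\gamma$ has negative $i$-th coordinate. It has a coordinate $\geq1$ only if $w=\rho_l$, $m_l=2$ and $v_l=0$, and then the sum of its integer parts is $1-|\supp v|$. Therefore $\delta y_l=0$ for all $l\neq i$, unless
\begin{equation}\label{eq:exception}
v=\rho_i,\qquad w=\rho_j,\qquad m_j=2
\end{equation}
for some $j$. Suppose that \eqref{eq:exception} fails. Choose a maximal cone $\sigma\supseteq\supp w$ with $i\notin\sigma$, crossing the wall opposite $i$ if necessary, and put $z=\prod_{l\in\sigma}y_l$. Then $zy^v=0$ and $\delta z=0$, so $zy^w=0$. But the exponent of $zy^w$ lies in $\cB$, unless $w=\rho_j$ with $m_j=2$, in which case $zy^w\neq0$ by Lemma~\ref{lemma:A}(3). This contradiction proves \eqref{eq:exception}.

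For $u\in\cH\setminus\{\rho_i,\rho_j\}$, the vector $u+\gamma$ has all coordinates less than $1$ and negative $i$-th coordinate, so $\delta y^u=0$. The degree of $\delta y_j$ is $e_j-\rho_i$, which equals $e_i-\rho_i$ in $\Lambda$. Hence $\delta y_j=cy_i^{m_i-1}$ for some $c\in\Q$, and
\[
0=\delta\ell_\theta=\big(m_i\langle\theta,b_i\rangle+2c\langle\theta,b_j\rangle\big)\,y_i^{m_i-1}y_j\qquad\text{for all }\theta .
\]
If $\{i,j\}$ were a cone, the monomial would be nonzero and $b_i,b_j$ would be independent, a contradiction. So $y_iy_j=0$, and applying $\delta$ gives $x_j+cx_i=0$. By Lemma~\ref{lemma:A}(2), some $\theta$ takes the value $1$ on $b_j$, the value $c$ on $b_i$, and vanishes on the other $b_l$. The fan is complete, so $c<0$.
\end{proof}

The pairs $\{i,j\}$ arising in Lemma~\ref{lemma:der} are pairwise disjoint. Indeed, the last step of the proof shows that every maximal cone contains exactly one member of such a pair. If $\{i,j\}$ and $\{j,k\}$ were distinct pairs, a maximal cone would contain $i$ exactly when it contains $k$. Crossing a wall opposite $i$ shows that this is impossible.

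Let $G$ be the algebraic group of automorphisms of $A$. Its Lie algebra is the algebra of derivations of $A$, and we let $\mathfrak g\subseteq\mathfrak{gl}(V)$ be its image. Every derivation is a sum of homogeneous ones, so Lemma~\ref{lemma:der} gives
\[
\mathfrak g=\mathfrak t\oplus\mathfrak r\oplus\mathfrak n .
\]
Here $\mathfrak t$ comes from the derivations of degree zero and is diagonal in the basis $\{y^v\}_{v\in\cH}$. The other two summands are spanned by operators supported on mutually disjoint planes $\langle y_i,y_j\rangle$, one for each pair that occurs:
\begin{itemize}
\item $\mathfrak r$ is spanned by {\bf rotations} $y_i\mapsto y_j\mapsto cy_i$, with $c<0$ and $m_i=m_j=2$;
\item $\mathfrak n$ is spanned by {\bf shears} $y_i\mapsto y_j\mapsto0$, with $m_i>m_j=2$.
\end{itemize}
If all labels are at least $3$, both of these summands vanish.

The relation $x_j+cx_i=0$ forces $\mathfrak t$ to act by scalars on the plane of a rotation. The age derivation has distinct eigenvalues on the plane of a shear. Hence $\mathfrak n=[\mathfrak g,\mathfrak g]$. Put
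\[
W:=\mathfrak nV,\qquad\overline V:=W\oplus V/W,\qquad\overline L:=(L\cap W)\oplus L/(L\cap W).
\]
The group $G$ acts on $\overline V$, and $\mathfrak g$ acts through the abelian algebra $\mathfrak t\oplus\mathfrak r$. The subspace $W$ is spanned by some of the $y_j$, so the $y^v$ with $v\in\cH$ give a $\Z$-basis of $\overline L$. Inside $\mathfrak t\oplus\mathfrak r$, the summand $\mathfrak r$ is the set of elements with purely imaginary eigenvalues. Thus the decomposition
\[
\overline V=\overline V_1\oplus\overline V_2,\qquad\overline V_1:=\ker\mathfrak r,\quad\overline V_2:=\mathfrak r\overline V,
\]
depends only on the $\Q$-algebra $A$. Each summand is spanned by basis vectors.

\begin{proposition}\label{prop:straighten}
Let $g:A\to A'$ be an integral isomorphism. There are a bijection $\pi:\cH\to\cH'$, signs $s_v$, and an isomorphism $\phi:A\otimes\C\to A'\otimes\C$ such that
\[
\phi(y^v)=s_v\,y'^{\,\pi v}\qquad\text{for all }v\in\cH .
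\]
Moreover, $s_v$ is the coefficient of $y^v$ in the class of $g^{-1}(y'^{\,\pi v})$ in $V$.
\end{proposition}

\begin{proof}
The finite group $\Gamma=(\Z/d)^r$ acts on $A\otimes\C$ by $k\cdot y^v=\exp(2\pi\sqrt{-1}\sum_ik_iv_i)\,y^v$. Its characters on the $y^v$ with $v\in\cH$ are pairwise distinct. Let $D\subseteq G(\C)$ be generated by $\Gamma$ and the one-parameter group of the age grading. This group is diagonalizable, and its eigenspaces are the $A_\lambda\otimes\C$. Use $g$ to identify $A'$ with $A$. We obtain further subgroups $\Gamma'\subseteq D'\subseteq G(\C)$, and a second $\Z$-basis of $\overline L$, which is also adapted to $\overline V_1\oplus\overline V_2$.

We claim that the group $\Delta\subseteq GL(\overline V\otimes\C)$ generated by $\Gamma$ and $\Gamma'$ is finite. It preserves both summands of $\overline V$. Let $\Delta_0$ be its intersection with the image of the identity component of $G(\C)$; this subgroup has finite index.

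On $\overline V_1$, the group $\Delta_0$ is diagonal in both bases, so it commutes with $\Gamma$ and $\Gamma'$. By Schur's theorem \cite[10.1.4]{Rob96}, a group whose center has finite index has finite commutator subgroup. Since $\Delta$ is generated by finitely many elements of finite order, its restriction to $\overline V_1$ is finite.

On $\overline V_2$, the basis vectors correspond to rays with label $2$, so $\Gamma$ and $\Gamma'$ act by signs in their respective bases. Hence $\Delta$ preserves the lattice $\overline L\cap\overline V_2$. An element of $\Delta_0$ preserves the plane of each rotation and commutes with that rotation. It therefore acts on the plane as a unit in an order of the imaginary quadratic field $\Q(\sqrt c)$. There are finitely many such units, and the claim follows.

Choose a $\Delta$-invariant positive definite Hermitian form. Each of the two bases consists of eigenvectors with distinct characters, so both are orthogonal. The real part of the form makes $\overline L$ a Euclidean lattice with two orthogonal $\Z$-bases. Such a basis is unique up to order and signs, as in Eichler's uniqueness theorem: its members and their negatives are exactly the nonzero lattice vectors that are not sums of two nonzero lattice vectors with nonnegative inner product. Thus $g$ induces a signed bijection $y^v\mapsto s_vy'^{\,\pi v}$ from $\overline V$ to $\overline V{}'$. Since $W$ is spanned by basis vectors, this also proves the last assertion.

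It remains to lift this bijection to the algebras. Let $B\subseteq G(\C)$ be the subgroup acting diagonally on $\overline V\otimes\C$. It contains $D$ and $D'$. The subgroup $B_u$ acting trivially is unipotent, because it acts unipotently on $V$, and $B/B_u$ is diagonalizable. By Mostow's theorem \cite{Mos56}, $B_u$ has a complement in $B$, and every reductive subgroup of $B$ is $B_u$-conjugate to a subgroup of that complement. The complement is abelian. So we may compose $g$ with an element of $B_u$ to get an isomorphism $\phi$ under which $D$ and $D'$ commute.

The line $\C y^v$ is an entire eigenspace of $D$ by Lemma~\ref{lemma:A}(1), so $D'$ preserves it. In other words, $\phi(y^v)$ is homogeneous. Its class in $V'\otimes\C$ has coefficient $s_v$ on $y'^{\,\pi v}$, so its degree is $\pi v$. By Lemma~\ref{lemma:A}(1) again, $\phi(y^v)=s_vy'^{\,\pi v}$.
\end{proof}

\section{Proof of the main theorem and a corollary}\label{sec:main}

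We first read off the fan, up to signs, from a straightened isomorphism.

\begin{proposition}\label{prop:fan}
Let $\phi$, $\pi$ and $s_v$ be as in Proposition~\ref{prop:straighten}. After renumbering the rays of $\Sigma'$, we have $\pi\rho_i=\rho_i'$ and $m_i=m_i'$ for all $i$, the two simplicial complexes agree, and $\cN=\cN'$. There is a linear isomorphism $F:N_\Q\to N'_\Q$ with
\[
F(b_i)=\varepsilon_ib_i',\qquad\varepsilon_i:=s_{\rho_i}^{\,m_i}.
\]
If every $\varepsilon_i$ equals $1$, then $F$ is an isomorphism of stacky fans.
\end{proposition}

\begin{proof}
We work over $\C$. Let $\mathfrak x$ be the ideal generated by the $x_i$. Each $\phi(x_i)$ is a nonzero signed monomial with exponent $m_i\pi\rho_i$. By Lemma~\ref{lemma:A}(2) it is a linear combination of the other $\phi(x_j)$, so it has the same degree as one of them. For that $j$, the difference $m_i\pi\rho_i-m_j\pi\rho_j$ is an integer vector with sum zero. It is nonzero, since distinct elements of $\cH'$ are not proportional. Hence $m_i\pi\rho_i$ has a coordinate $\geq1$, say
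\[
m_i\pi\rho_i=e_k+u,\qquad u\in\cN'.
\]
Thus $\phi(\mathfrak x)\subseteq\mathfrak x'$, and by symmetry $\phi(\mathfrak x)=\mathfrak x'$. The ideal $\mathfrak m\mathfrak x$ lies in ages greater than $1$, so it does not contain $x_i$. It follows that $u=0$, that is, $\pi\rho_i=\rho_k'$ and $m_i=m_k'$. By symmetry this matches the two sets of rays, and we renumber so that $k=i$. A set $I$ is a cone exactly when $\prod_{i\in I}y_i\neq0$, so the simplicial complexes agree.

The $y^u$ with $u\in\cB$ form a basis of $A/\mathfrak x$. For such $u$, the element $\phi(y^u)$ is a signed monomial outside $\mathfrak x'$. It therefore equals $\pm y'^{\,\pi u}$ for a unique $\pi u\in\cB'$. This extension of $\pi$ is additive on sums that lie in $\cB$. For $v\in\cP$, apply it to \eqref{eq:carry} and sum over $0\leq k<d$. The terms $\pi v^{(k)}$ cancel, and we obtain
\[
d\cdot\pi v=\sum_{k=0}^{d-1}\sum_{l\in C_k}\rho_l=d\cdot v .
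\]
So $\pi$ is the identity on $\cH$. Every element of $\cN$ is a sum of elements of $\cH$ supported in one cone, and hence $\cN=\cN'$.

Finally, $\phi(x_i)=\varepsilon_ix_i'$. By Lemma~\ref{lemma:A}(2), the subspaces $\{(\langle\theta,b_i\rangle)_i\}$ and $\{(\langle\theta',\varepsilon_ib_i'\rangle)_i\}$ of $\Q^r$ coincide, and this gives $F$. If all $\varepsilon_i=1$, then $F$ matches the cones and sends $\sum v_ib_i$ to $\sum v_ib_i'$ for every $v\in\cN=\cN'$. So $F(N)=N'$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:chow}]
Apply Lemma~\ref{lemma:local} and Propositions~\ref{prop:straighten} and~\ref{prop:fan}. If $m_i$ is even, then $\varepsilon_i=1$.
\end{proof}

So far we have used only one local factor of $R\otimes\Q$. The signs are detected by the other factors, through the following fact.

\begin{lemma}\label{lemma:kummer}
Let $m$ be odd, let $p$ be a prime dividing $m$, let $\zeta$ be a primitive $p$-th root of unity, and suppose $\eta^m=1-\zeta$. Then $\Q(\eta)$ contains no primitive $p^2$-th root of unity.
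\end{lemma}

\begin{proof}
Put $E=\Q(\zeta^{1/p})$. If $E\subseteq\Q(\eta)$, then $\eta$ has degree at most $m/p$ over $E$. So it is enough to show that $X^m-(1-\zeta)$ is irreducible over $E$. As $m$ is odd, this holds provided $1-\zeta$ is not a $q$-th power in $E$ for any prime $q$ dividing $m$ \cite[Chapter VI, Theorem 9.1]{Lan02}.

The valuation of $1-\zeta$ at the prime of $E$ above $p$ equals $p$, which excludes $q\neq p$. If $1-\zeta$ were a $p$-th power in $E$, then by Kummer theory it would be a power of $\zeta$ times a $p$-th power in $\Q(\zeta)$. This is impossible, since its valuation in $\Q(\zeta)$ is $1$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:presentation}, the ring depends only on the stacky fan. Conversely, let $g:R\to R'$ be a ring isomorphism. By Lemma~\ref{lemma:local} and Propositions~\ref{prop:straighten} and~\ref{prop:fan}, we need only show that every $\varepsilon_i$ equals $1$.

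Suppose that $\varepsilon_i=-1$. Then $m:=m_i$ is odd and $s_{\rho_i}=-1$. Choose $p$, $\zeta$ and $\eta$ as in Lemma~\ref{lemma:kummer}. Define a homomorphism $\chi:S\to\Z[\eta]$ by sending $y_i^k$ to $\eta^k$ for $k\geq0$, and all other basis elements to zero. Then $\chi(u_i)=\zeta$ and $\chi(u_l)=1$ for $l\neq i$. Since $p$ divides every $\langle\theta,b_i\rangle$, we obtain a homomorphism $\chi:R\to\Z[\eta]$. Put $\chi':=\chi\circ g^{-1}$.

The homomorphism $\chi$ maps $\mathfrak a$ into $\eta\Z[\eta]$ and kills $y^v$ for all $v\in\cH\setminus\{\rho_i\}$. The coefficient of $y_i$ in $g^{-1}(y_i')$ modulo $\mathfrak a^2$ is $-1$. Therefore
\[
\chi'(y_i')=\kappa\eta,\qquad\text{where }\kappa\equiv-1\pmod{\eta\Z[\eta]}.
\]
The number $\zeta':=\chi'(u_i')$ is a root of unity. Indeed, the indices $l$ with $\chi'(x_l')\neq0$ form a cone containing $i$. Choose an integral $\theta'$ that is nonzero on $b_i'$ and vanishes on the other $b_l'$ of this cone. The corresponding relation in $R'$ reads $(\zeta')^{\langle\theta',b_i'\rangle}=1$.

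Let $\mathfrak p$ be a prime of $\Q(\eta)$ above $p$. It contains $\eta$, so
\[
\frac{1-\zeta'}{1-\zeta}=\kappa^m\equiv-1\pmod{\mathfrak p}.
\]
In particular $1-\zeta'$ and $1-\zeta$ have the same valuation at $\mathfrak p$. This forces the root of unity $\zeta'$ to have order $p$. Write $\zeta'=\zeta^k$. The quotient above is congruent to $k$, so $\zeta'=\zeta^{-1}$ and $\kappa^m=-\zeta^{-1}$. Thus $(-\kappa)^m=\zeta^{-1}$. As $p$ divides $m$, the element $-\kappa\in\Q(\eta)$ is a root of unity whose order is divisible by $p^2$. This contradicts Lemma~\ref{lemma:kummer}.
\end{proof}

The main theorem also yields a complete invariant with no hypothesis on the labels. Let $\sqrt{\X}$ denote the orbifold obtained from $\X$ by doubling every label. It is the square root stack of $\X$ along its toric divisors.

\begin{corollary}\label{cor:all}
Let $\X$ and $\X'$ be arbitrary compact symplectic toric orbifolds, for instance toric manifolds. Their stacky fans are isomorphic if and only if $\okf(\sqrt{\X})\cong\okf(\sqrt{\X'})$ as rings.
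\end{corollary}

\begin{proof}
A lattice isomorphism matches the $2b_i$ with the $2b_i'$ exactly when it matches the $b_i$ with the $b_i'$. Now apply Theorem~\ref{thm:main}.
\end{proof}

\begin{remark}
The polytope was used only to identify $R$ and $S/(\ell_\theta)$ with invariants of $\X$. As statements about these two rings, our theorems hold for all complete simplicial fans, projective or not.
\end{remark}

\section{Labelled Hirzebruch surfaces}\label{sec:examples}

We finish with two examples that mark the limits of our results. For $a\in\Z$ and arbitrary labels $m_1,\dots,m_4$, let $\X_a$ be the toric orbifold with
\[
b_1=m_1(1,0),\qquad b_2=m_2(0,1),\qquad b_3=m_3(-1,a),\qquad b_4=m_4(0,-1).
\]
Here $S=\Z[y_1,y_2,y_3,y_4]/(y_1y_3,\,y_2y_4)$.

\begin{example}\label{example:signs}
Take $(m_1,m_2,m_3,m_4)=(2,3,7,5)$ and $a\neq0$. The labels are distinct, so an isomorphism of stacky fans must preserve the numbering of the rays. The relation $b_1/m_1+b_3/m_3=a\,b_2/m_2$ then shows that $\X_a$ and $\X_{-a}$ have non-isomorphic stacky fans. By Theorem~\ref{thm:main},
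\[
\okf(\X_a)\not\cong\okf(\X_{-a}).
\]
On the other hand,
\[
\CH(\X_a)=S/(2y_1^2-7y_3^7,\ 3y_2^3+7ay_3^7-5y_4^5),
\]
and changing the signs of $y_2$ and $y_4$ gives a graded isomorphism $\CH(\X_a)\cong\CH(\X_{-a})$.

The two orbifolds are even diffeomorphic. We have $\X_a=[(S^3\times S^3)/H_a]$, where the spheres lie in the $(z_1,z_3)$- and $(z_2,z_4)$-planes and
\[
H_a=\{t\in(S^1)^4:\ t_1^2=t_3^7,\ t_2^3t_3^{7a}=t_4^5\}.
\]
Complex conjugation of $z_2$ and $z_4$ carries the action of $H_a$ to that of $H_{-a}$. In particular, their ordinary orbifold $K$-theory rings $K_H(Z)$ are isomorphic. So Theorem~\ref{thm:main} needs both the twisted sectors and the passage from the Chow ring to $K$-theory.
\end{example}

\begin{example}\label{example:labels}
Now take $m_1,m_3\geq2$ and $m_2=m_4=1$. Let $R_0$ be the full orbifold $K$-theory of the orbifold sphere with labels $m_1$ and $m_3$, and put $\nu:=u_1^{m_1}-1=u_3^{m_3}-1\in R_0$. Then $\nu^2$ is a multiple of $x_1x_3$, so $\nu^2=0$. Eliminate $u_4=u_2(1+\nu)^a$ from the presentation in Proposition~\ref{prop:presentation} and set $z=u_2-1$. This gives
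\[
\okf(\X_a)\cong R_0[z]/(z^2+a\nu z).
\]
The substitution $z\mapsto z-\nu$ replaces $a$ by $a-2$, so the ring depends only on the parity of $a$. The fans for different values of $|a|$ are not isomorphic. Thus, once two labels may equal $1$, infinitely many stacky fans can share the same ring.
\end{example}

\begin{thebibliography}{99}

\bibitem{BFNR13} A. Bahri, M. Franz, D. Notbohm and N. Ray, \emph{The classification of weighted projective spaces}, Fund. Math. 220 (2013).

\bibitem{BU09} E. Becerra and B. Uribe, \emph{Stringy product on twisted orbifold $K$-theory for abelian quotients}, Trans. Amer. Math. Soc. 361 (2009).

\bibitem{BCS05} L. Borisov, L. Chen and G. Smith, \emph{The orbifold Chow ring of toric Deligne-Mumford stacks}, J. Amer. Math. Soc. 18 (2005).

\bibitem{BH06} L. Borisov and R. P. Horja, \emph{On the $K$-theory of smooth toric DM stacks}, arXiv:math/0503277.

\bibitem{BG96} W. Bruns and J. Gubeladze, \emph{Combinatorial invariance of Stanley-Reisner rings}, Georgian Math. J. 3 (1996), 315--318.

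\bibitem{CHJ25} S. Choi, T. Hwang and H. Jang, \emph{Strong cohomological rigidity of Bott manifolds}, Adv. Math. 473 (2025), 110305.

\bibitem{FGIL26} X. Fu, T. Gong, S. O. Ivanov and Y. Li, \emph{Cohomological non-rigidity of toric manifolds}, arXiv:2609.39707.

\bibitem{GHH} R. Goldin, M. Harada and T. Holm, \emph{Torsion in the full orbifold $K$-theory of abelian symplectic quotients}, arXiv:0907.5170.

\bibitem{GHHK} R. Goldin, M. Harada, T. Holm and T. Kimura, \emph{The full orbifold $K$-theory of abelian symplectic quotients}, arXiv:0812.4964.

\bibitem{Gub98} J. Gubeladze, \emph{The isomorphism problem for commutative monoid rings}, J. Pure Appl. Algebra 129 (1998).

\bibitem{JKK07} T. Jarvis, R. Kaufmann and T. Kimura, \emph{Stringy $K$-theory and the Chern character}, Invent. Math. 168 (2007).

\bibitem{JT10} Y. Jiang and H.-H. Tseng, \emph{The integral (orbifold) Chow ring of toric Deligne-Mumford stacks}, arXiv:0707.2972.

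\bibitem{Kaw73} T. Kawasaki, \emph{Cohomology of twisted projective spaces and lens complexes}, Math. Ann. 206 (1973).

\bibitem{Lan02} S. Lang, \emph{Algebra}, revised third edition, Springer, 2002.

\bibitem{LT97} E. Lerman and S. Tolman, \emph{Hamiltonian torus actions on symplectic orbifolds and toric varieties}, Trans. Amer. Math. Soc. 349 (1997).

\bibitem{Mas08} M. Masuda, \emph{Equivariant cohomology distinguishes toric manifolds}, Adv. Math. 218 (2008).

\bibitem{MS08} M. Masuda and D. Y. Suh, \emph{Classification problems of toric manifolds via topology}, in Toric Topology, Contemp. Math. 460, 2008.

\bibitem{Mos56} G. D. Mostow, \emph{Fully reducible subgroups of algebraic groups}, Amer. J. Math. 78 (1956).

\bibitem{Rob96} D. J. S. Robinson, \emph{A Course in the Theory of Groups}, second edition, Springer, 1996.

\bibitem{Fano26} \emph{Uniqueness of toric structures on monotone symplectic manifolds}, preprint, arXiv:2612.44084.

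\end{thebibliography}

\end{document}
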